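\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{{\bf 1}}
\newcommand{\half}{\tfrac12}
\newcommand{\gel}{g_{\eta\lambda}}
\newcommand{\belk}{b_{\eta\lambda,k}}
\title[Walks in an Alcove, Without Reflecting Them]{Counting Walks in an
Alcove, and Non-Colliding Walks on an Interval, Without Reflecting Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\bf Abstract.} Grabiner found determinant formulas for the number of
walks in the alcoves of the classical affine Weyl groups, the main one
counting $n$ non-colliding particles on an interval. We give a short
proof which works directly with the final determinant. It obeys the
recurrence for the last step because it is linear in each column, it
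vanishes on a wall because its columns become dependent, and its initial
value comes from a geometric series. The same three checks prove the
formulas for the circle and for the other alcoves.

\section{Introduction}

In the {\em gambler's ruin problem}, one particle takes steps $\pm1$ and
must stay inside an interval $(0,m)$. Its walks are counted by a finite
trigonometric sum, known since Lagrange; see \cite[Ch.~XIV]{Fe}.

Grabiner~\cite{Gr} extended this formula to $n$ particles which move one
at a time and may not collide. Their positions describe one walk, with
steps $\pm e_j$, in the region $m>y_1>\cdots>y_n>0$, an alcove of type
$\tilde C_n$. His main result is that the walks from $\eta$ to $\lambda$
have the exponential generating function
\begin{equation}\label{main}
\gel(x)=\det_{n\times n}\biggl|\frac1m\sum_{r=0}^{2m-1}
\sin\frac{\pi r\eta_i}{m}\,\sin\frac{\pi r\lambda_j}{m}\,
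\exp\Bigl(2x\cos\frac{\pi r}{m}\Bigr)\biggr|.
\end{equation}
He also treated particles which all move at once, particles on a circle,
and the alcoves of the other classical types. His proof starts from the
reflection principle of Gessel and Zeilberger~\cite{GZ} (see also
Biane~\cite{Bi}). It collects the signed sum over the infinite Weyl group
into a determinant of series of Bessel functions, and then evaluates
these series.

The shortest other proofs known to us have two stages: reduce $n$
particles to one, and then insert the solution of the ruin problem.
Grabiner points out that the first stage can be done by the
path-switching argument of Karlin and McGregor~\cite{KM}.
Krattenthaler, Guttmann and Viennot~\cite{KGV} use its
Lindstr\"om--Gessel--Viennot form for particles moving at once. Brak,
Essam and Owczarek~\cite{BEO} instead construct a complete set of
eigenvectors of the transfer matrix, and Mihailovs~\cite{Mi} obtains
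determinants from exterior powers of graphs.

We dispense with both stages. We check that the right side
of~\eqref{main}, as it stands, solves the recurrence which defines the
left side. This requires no pairing of paths, Weyl group, Bessel
function, eigenbasis or exterior algebra, and the ruin formula comes out
as the case $n=1$. The whole proof consists of the two lemmas of
Section~3 and the few lines of Section~4. Sections~5 and~6 repeat the
checks for Grabiner's remaining formulas, including those for $\tilde
B_n$ and $\tilde D_n$, where the walk is not a system of non-colliding
particles.

The method of checking a determinant against a difference equation is not
ours. Baker and Forrester~\cite{BF} use the same three checks for walkers
on a half-line, and Bogoliubov and Malyshev~\cite[Section~5]{BM} solve
the corresponding equation by a determinant for walkers on a ring.
Forrester~\cite{Fo} had earlier given determinants for walkers on a
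half-line or an interval. Our contribution is to apply the method
uniformly to Grabiner's formulas, which we have not seen done elsewhere.

\section{Walks and walls}

We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise, and
$\ii$ for $\sqrt{-1}$. There are two principal choices for the set $S$ of
steps, the lattice $L$, and the distance $h$ by which a coordinate moves:
\begin{center}
\begin{tabular}{llll}
{\em coordinate steps}: & $\pm e_j$, & $L=\Z^n$, & $h=1$;\\[2pt]
{\em diagonal steps}: & $\pm\half e_1\pm\cdots\pm\half e_n$, &
$L=\Z^n\cup(\Z+\half)^n$, & $h=\half$.
\end{tabular}
\end{center}
A region $A$ is given by finitely many affine inequalities $\ell(y)>0$,
and its {\em walls} are the hyperplanes $\ell(y)=0$. For $\eta,\lambda\in
L\cap A$, let $\belk$ count the $k$-step walks in $A$ from $\eta$ to
$\lambda$, and put $\gel(x)=\sum_k\belk x^k/k!$.

{\em Definition.} The steps {\em cannot jump a wall} if, for all
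$\lambda\in L\cap A$ and $s\in S$, each of the points $\lambda\pm s$ lies
in $A$ or on a wall.

This holds in every region we use. Indeed, for $i\ne j$, an integer plus
$\pm y_i\pm y_j$ is integer-valued on $L$ and changes by at most $1$ in a
step, so it cannot pass from positive to negative. The same is true of
$y_n$ and $m-y_1$, measured in units of $h$, when $m\in h\Z$.

\section{The recurrence argument}

\begin{lem}\label{rec}
Suppose the steps cannot jump a wall, and let $Z\subset L\cap A$. Let
$F_0,F_1,\ldots$ be functions on $L$ with three properties:
\begin{description}
\item[Steps] $F_{k+1}(\lambda)=\sum_{s\in S}F_k(\lambda-s)$;
\item[Walls] $F_k(\lambda)=0$ when $\lambda$ is on a wall;
\item[Start] $F_0(\lambda)=[\lambda\in Z]$ when $\lambda\in A$.
\end{description}
Then for $\lambda\in L\cap A$, the number of $k$-step walks in $A$ from
$Z$ to $\lambda$ is $F_k(\lambda)$.
\end{lem}

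{\em Proof.} The case $k=0$ is Start. By induction, sorting the walks of
length $k+1$ by their last step gives $\sum_sF_k(\lambda-s)$, taken over
those $s$ with $\lambda-s\in A$. For the other $s$, the point $\lambda-s$
is on a wall and contributes $0$. So the sum is $F_{k+1}(\lambda)$.
$\qed$

\medskip
We take $Z=\{\eta\}$ except on the circle. To handle both step sets
together, put
\begin{center}
\begin{tabular}{lll}
$G_{\eta\lambda}=\gel(x)$, & $E(\theta)=\exp(2x\cos\theta)$
& for coordinate steps,\\[2pt]
$G_{\eta\lambda}=\belk$, & $E(\theta)=(2\cos(\theta/2))^k$
& for diagonal steps.
\end{tabular}
\end{center}
A function $F$ of $x$ stands for the sequence $F_k$ of its coefficients
of $x^k/k!$. {\em Time zero} means $x=0$ or $k=0$; in both cases $E=1$.

\begin{lem}\label{det}
If each of $f_1(y),\ldots,f_n(y)$ is a finite linear combination, with
constant coefficients, of functions $E(\theta)e^{\pm\ii\theta y}$, then
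$F(\lambda)=\det|f_i(\lambda_j)|$ has the property Steps.
\end{lem}

{\em Proof.} Passing from $f_i(y)$ to $f_i(y-h)+f_i(y+h)$ multiplies each
$E(\theta)$ by $2\cos(h\theta)$. For coordinate steps, this is
differentiation in $x$. Differentiating the determinant one column at a
time therefore gives
\[
\frac{\partial}{\partial x}F(\lambda)
=\sum_{j=1}^n\bigl(F(\lambda-e_j)+F(\lambda+e_j)\bigr).
\]
For diagonal steps, it raises $k$ by one. Thus each column of
$F_{k+1}(\lambda)$ is a sum of two columns, and expanding gives the $2^n$
determinants $F_k(\lambda-s)$. $\qed$

\section{Non-colliding walks on an interval, and the alcove of $\tilde
C_{\lowercase{n}}$}

\begin{thm}[Grabiner]\label{thmC}
Let $m$ be a positive multiple of $h$, and let $\eta,\lambda\in L$ lie in
the alcove $m>y_1>\cdots>y_n>0$. For coordinate steps, $\gel(x)$ is given
by~\eqref{main}. For diagonal steps,
\[
\belk=\det_{n\times n}\biggl|\frac{2^{k-1}}{m}\sum_{r=0}^{4m-1}
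\sin\frac{\pi r\eta_i}{m}\,\sin\frac{\pi r\lambda_j}{m}\,
\cos^k\frac{\pi r}{2m}\biggr|.
\]
\end{thm}

{\em Proof.} With $N=2m/h$ and $\theta_r=\pi r/m$, both determinants are
$\det|f_i(\lambda_j)|$, where
\[
f_i(y)=\frac2N\sum_{r=0}^{N-1}
\sin(\theta_r\eta_i)\sin(\theta_ry)E(\theta_r).
\]
We apply Lemma~\ref{rec}; Steps holds by Lemma~\ref{det}.

{\em Walls.} If $\lambda_j=\lambda_{j+1}$, two columns are equal. If
$\lambda_n=0$ or $\lambda_1=m$, a column is zero.

{\em Start.} For $d\in h\Z$, the number $e^{\pi\ii d/m}$ is an $N$th root
of unity, so
\begin{equation}\label{geom}
\frac1N\sum_{r=0}^{N-1}e^{\pi\ii rd/m}=[d\in2m\Z].
\end{equation}
Since $2\sin a\sin b=\cos(a-b)-\cos(a+b)$, and all coordinates lie in
$(0,m)$, at time zero we have
\[
f_i(\lambda_j)=[\eta_i-\lambda_j\in2m\Z]-[\eta_i+\lambda_j\in2m\Z]
=[\eta_i=\lambda_j].
\]
This is the identity matrix if $\lambda=\eta$. Otherwise the two
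decreasing sequences have different sets of entries, and some row is
zero. $\qed$

\section{Non-colliding walks on the circle, and the alcove of $\tilde
A_{\lowercase{n}-1}$}

Here $n\ge2$, $m$ is a positive integer, $A$ is the region
$y_1>\cdots>y_n>y_1-m$, and $\one=(1,\ldots,1)$. Place $n$ labelled
particles on the circle $\R/m\Z$. Write their initial and final positions
$\eta,\lambda\in L$, which have the same cyclic order, so that for some
$p$ with $1\le p\le n$,
\[
m>\eta_1>\cdots>\eta_n\ge0,\qquad
m>\lambda_{p+1}>\cdots>\lambda_n>\lambda_1>\cdots>\lambda_p\ge0.
\]
Then $\eta$ and $\hat\lambda=\lambda+m(e_1+\cdots+e_p)$ lie in $A$.

Lift a walk on the circle to $\R^n$, starting at $\eta$. Two coordinates
are congruent modulo $m$ at every point of a wall and at no point of $A$.
Since no wall can be jumped, the particles avoid collision exactly when
the lift stays in $A$. In $A$, a difference $y_i-y_j$ with $i<j$ lies in
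$(0,m)$, so it is determined by its residue. Hence {\em non-colliding
walks from $\eta$ to $\lambda$ on the circle correspond to walks in $A$
from $\eta$ to $\hat\lambda+m\Z\one$.}

We state the formula as in~\cite{Kr}, since the preprint of~\cite{Gr} has
misprints in the exponents.

\begin{thm}[Grabiner]\label{thmO}
Put $M=m/h$, $\zeta=e^{2\pi\ii/n}$ and $\theta_{ur}=2\pi(u+nr)/(mn)$. For
non-colliding walks on the circle,
\[
G_{\eta\lambda}=\frac1n\sum_{u=0}^{n-1}\zeta^{-up}
\det_{n\times n}\biggl|\frac1M\sum_{r=0}^{M-1}
e^{-\ii\theta_{ur}(\lambda_j-\eta_i)}E(\theta_{ur})\biggr|.
\]
\end{thm}

{\em Proof.} Write the entries as $f_{ui}(\lambda_j)$, and let
$H(\mu)=\frac1n\sum_u\det|f_{ui}(\mu_j)|$. Since
$f_{ui}(y+m)=\zeta^{-u}f_{ui}(y)$, the right side is $H(\hat\lambda)$.
Steps holds for $H$ by Lemma~\ref{det}.

{\em Walls.} On each wall, two coordinates are equal or differ by $m$, so
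two columns are proportional.

{\em Start.} At time zero, a geometric series shows that $f_{ui}(\mu_j)$
is $\zeta^{-ut}$ if $\mu_j-\eta_i=mt$ with $t\in\Z$, and is $0$
otherwise. Expand the determinants and average over $u$. This leaves the
sum of $\sgn(\sigma)$ over all $\sigma\in S_n$ and $t\in\Z^n$ with
\[
\mu_{\sigma(i)}=\eta_i+mt_i\quad(1\le i\le n),\qquad
t_1+\cdots+t_n\equiv0\pmod n.
\]
For $\mu\in A$, any two coordinates of $\mu$, or of $\eta$, differ by
less than $m$, so $|t_i-t_j|\le1$. The congruence then forces all $t_i$
to be equal, and thus $\sigma$ is the identity. So $H(\mu)=[\mu\in Z]$ at
time zero, with $Z=\eta+m\Z\one$.

By Lemma~\ref{rec}, $H(\hat\lambda)$ counts the walks in $A$ from $Z$ to
$\hat\lambda$. After translation, these are the walks from $\eta$ to
$\hat\lambda+m\Z\one$. $\qed$

\medskip
The walks in $A$ projected to the hyperplane $\sum y_i=0$, with projected
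steps counted with multiplicity, need no new argument. Let $\eta,\mu\in
L\cap A$; for diagonal steps, choose $\mu$ above the given endpoint so
that $\mu_i-\eta_i-k/2\in\Z$. The projected walks from $\eta$ to $\mu$
lift to the walks ending in $\mu+\Z\one$. The proof above applies to any
$\eta\in L\cap A$, so they are counted by $\sum_{c=0}^{m-1}H(\mu+c\one)$.

Grabiner's other formulas in this type are sums over the Weyl group, and
these too follow from Lemma~\ref{rec}. Let $W$ be any finite or affine
Weyl group, and let $S$ be a finite step set, invariant under the linear
parts of the elements of $W$, which cannot jump the walls of a given
chamber or alcove. If $c_{\gamma,k}$ counts the unconstrained $k$-step
walks from $0$ to $\gamma$, the formula of~\cite{GZ} is
\begin{equation}\label{gz}
\belk=\sum_{w\in W}\sgn(w)\,c_{w(\lambda)-\eta,k}.
\end{equation}
Each term on the right has the property Steps, by the invariance of $S$.
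If a reflection $\rho$ fixes $\lambda$, replacing $w$ by $w\rho$ shows
that the sum equals its negative, which gives Walls. Start holds because
$W$ permutes the chambers or alcoves simply transitively \cite[Sections
1.12 and 4.5]{Hu}.

For our region $A$, the group consists of the maps
$y\mapsto\sigma(y)+mt$ with $\sigma\in S_n$, $t\in\Z^n$ and $\sum t_i=0$.
The unconstrained count, or its exponential generating function, is a
product $\prod_iP(\gamma_i)$. Here $P(d)=\binom{k}{k/2+d}$ for diagonal
steps; $P(d)=I_d(2x)$, the coefficient of $z^d$ in $e^{x(z+1/z)}$, for
coordinate steps; and $P(d)=x^d/d!$, read as $0$ for $d<0$, for the
forward steps $e_j$ studied by Filaseta~\cite{Fi}. So for
$\eta,\lambda\in L\cap A$, the count or generating function in $A$ is
\[
\sum_{t_1+\cdots+t_n=0}\ \det_{n\times n}
\bigl|P(\lambda_j-\eta_i+mt_i)\bigr|.
\]
Finally, for any permutation-invariant steps which cannot jump a wall,
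summing~\eqref{gz} over the endpoints $\hat\lambda+m\Z\one$ counts the
non-colliding walks on the circle as
\[
\sum_{\sigma\in S_n}\ \sum_{\sum t_i\equiv p\!\!\pmod n}
\sgn(\sigma)\,c_{\sigma(\lambda)+mt-\eta,k}.
\]
This is \cite[Theorem 2]{Gr}, which Grabiner credits in essence to Gessel
and Krattenthaler~\cite{GK}.

\section{The alcoves of $\tilde B_{\lowercase{n}}$ and $\tilde
D_{\lowercase{n}}$}

Let $n\ge2$, and let $2m$ be a positive integer. The alcoves are
\begin{align*}
\tilde B_n:&\quad y_1>\cdots>y_n>0, & y_1+y_2&<2m,\\
\tilde D_n:&\quad y_1>\cdots>y_{n-1}>|y_n|, & y_1+|y_2|&<2m,
\end{align*}
where the absolute value on $y_2$ matters only for $n=2$. Take signs
$\alpha,\beta=\pm1$. Let $\phi$ be the sine if $\alpha=-1$ and the cosine
if $\alpha=1$. Let $\theta_r=\pi r/m$ if $\alpha=\beta$, and
$\theta_r=\pi(2r+1)/(2m)$ otherwise. With $N=2m/h$, put
\[
D_{\alpha\beta}=\det_{n\times n}\biggl|\frac2N\sum_{r=0}^{N-1}
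\phi(\theta_r\eta_i)\,\phi(\theta_r\lambda_j)\,E(\theta_r)\biggr|.
\]

\begin{thm}[Grabiner]\label{thmBD}
For $\eta,\lambda\in L$ in the alcove,
\begin{align*}
G_{\eta\lambda}&=\half(D_{--}+D_{-+})&&\text{in type }\tilde B_n,\\
G_{\eta\lambda}&=\tfrac14(D_{--}+D_{-+}+D_{+-}+D_{++})
&&\text{in type }\tilde D_n.
\end{align*}
\end{thm}

{\em Proof.} Write the entries as $f_i(\lambda_j)$. Steps again holds by
Lemma~\ref{det}.

{\em Walls.} We have $f_i(-y)=\alpha f_i(y)$ and $f_i(y+2m)=\alpha\beta
f_i(y)$. The wall $\lambda_n=0$ occurs only in type $\tilde B_n$, where
$\alpha=-1$ and the last column is zero. On every other wall, two
coordinates satisfy $\lambda_i\equiv\pm\lambda_j\pmod{2m}$, so two
columns agree up to sign.

{\em Start.} By~\eqref{geom}, for $d\in h\Z$ the average over $r$ of
$\cos(\theta_rd)$ is $(\alpha\beta)^t$ if $d=2mt$ with $t\in\Z$, and $0$
otherwise. At time zero, $f_i(\lambda_j)$ is the average of
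\[
\cos(\theta_r(\eta_i-\lambda_j))+\alpha\cos(\theta_r(\eta_i+\lambda_j)).
\]
It therefore vanishes unless $\eta_i^*=\lambda_j^*$, where $a^*$ is the
distance from $a$ to $2m\Z$. In either alcove,
$|y_2|<y_1<2m-|y_2|$ and $m>|y_2|>\cdots>|y_n|$, so
$y_1^*>\cdots>y_n^*$. Hence only the main diagonal can contribute to the
determinant, and these same bounds give
\[
D_{\alpha\beta}=\bigl([\eta_1=\lambda_1]+\beta[\eta_1+\lambda_1=2m]\bigr)
\prod_{j=2}^n\bigl([\eta_j=\lambda_j]+\alpha[\eta_j+\lambda_j=0]\bigr).
\]
The last bracket is zero except possibly for $j=n$ in type $\tilde D_n$,
as all other coordinates are positive. Averaging over $\beta$, and in
type $\tilde D_n$ over $\alpha$ as well, leaves $[\lambda=\eta]$. $\qed$

\medskip
In type $\tilde D_n$, the proof applies unchanged to coordinate steps on
$(\Z+\half)^n$, since sums and differences of coordinates are still
integers.

\section{Open questions}

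Grabiner closed with three questions. Krattenthaler~\cite{Kr} found the
asymptotics he asked for, and Defosseux~\cite{De} interpreted walks in
alcoves in representation theory, as fusion coefficients. The third
question asks for $q$-analogues beyond the forward steps in type $\tilde
A_{n-1}$, and we have not addressed it. Lemma~\ref{rec} holds equally
well for weighted steps. Is there a natural $q$-weighting for which the
entries of~\eqref{main} have explicit analogues that still vanish at both
ends of the interval?

\end{document}
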